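\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage{bm}

\begin{document}

\title{Controlling synchronous patterns with the fewest pinned nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unstable synchronous pattern can be stabilized by pinning every node of a network to a small control network. We determine which nodes are actually needed. To a set of pinned nodes we attach the smallest subspace that contains them and is invariant under the coupling matrix and the cluster projectors. For generic node dynamics, at any nonzero coupling strength, we prove that a pattern with distinct, nonstationary clusters can be exponentially stabilized \emph{if and only if} this subspace contains all the unstable blocks of the variational equation. We also find the optimal convergence rate, and approach it by a linear feedback that measures and drives only the pinned nodes. The criterion is proved separately for Lorenz oscillators, outside a discrete set of coupling strengths and a proper algebraic set of target states. A single pinned node suffices for a large family of symmetric networks of unbounded size, however weak the coupling.
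\end{abstract}

\maketitle

\section{Introduction}

Networks of oscillators often settle between incoherence and complete synchrony \cite{PRK}. Their nodes split into clusters, and each cluster follows its own trajectory. The possible patterns are fixed by the symmetries of the network or, more generally, by its external equitable partitions \cite{Pecora,Schaub}. Their stability is decided by splitting the variational equation into independent blocks \cite{Pecora,Irving,Zhang}. One unstable block destroys a pattern, so many of the patterns that a network supports can be observed only under control.

Lin \emph{et al.} \cite{Lin} proposed to generate the desired motion in a control network with one oscillator per cluster. They pinned all $N$ nodes to it and argued, using the master stability function, that any symmetric pattern is stabilized beyond a critical pinning strength. Other methods pin fewer nodes but rely on strong coupling \cite{Chen,Wu}, or else modify the links \cite{Gambuzza,Tomaselli}. For a completely synchronous target, Panahi \emph{et al.} \cite{Panahi} identified the blocks that a pinned set leaves undriven. Symmetry is known to restrict the number and position of controllers \cite{Rubin,GC,Whalen,DK}, also for time-varying linear systems and periodic targets \cite{Rubin,Grigoriev}. These restrictions do not tell us when a given set of nodes is sufficient for a chaotic pattern. The links are fixed, and the coefficients of the variational equation are produced by the oscillators themselves. Since the oscillators are identical, genericity arguments that perturb each node separately \cite{Joly} are not available either. We therefore ask: \emph{Exactly which nodes must be pinned to control a given synchronous pattern?}

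Here we give a necessary and sufficient condition, together with the best attainable convergence rate. Its necessity is elementary and is close to the arguments of Refs.~\cite{Panahi,Rubin,GC}. The main new result is its sufficiency, which we prove on arbitrary connected undirected networks, both for generic oscillators and for the Lorenz oscillators of Ref.~\cite{Lin}. Neither strong coupling nor a stable region of the master stability function is needed. Section II describes the model and the feedback. Section III proves the criterion. Section IV applies it to the two networks of Ref.~\cite{Lin} and to a family of large networks, and Sec.~V discusses its scope.

\section{Model and control method}

We consider the network
\begin{equation}
\dot{\mathbf{x}}_i=\mathbf{F}(\mathbf{x}_i)+\varepsilon\sum_{j=1}^{N}w_{ij}\mathbf{H}\mathbf{x}_j+\mathbf{H}\mathbf{u}_i,\qquad \mathbf{x}_i\in\mathbb{R}^n .
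\label{model}
\end{equation}
The vector field $\mathbf{F}$ is real analytic and $\varepsilon\neq0$. The matrix $\mathbf{H}\neq0$ is constant and may have rank one. The coupling matrix $\mathbf{W}$ is symmetric, has zero row sums and nonnegative off-diagonal entries, and describes a connected network. The input $\mathbf{u}_i$ vanishes unless $i$ belongs to the pinned set $P$.

Let $V_1,\ldots,V_M$ be a partition of the nodes into clusters, and let $\ell(i)$ be the cluster of node $i$. We write $\mathbf{1}_l$ for the indicator vector of $V_l$, $\mathbf{E}_l={\rm diag}(\mathbf{1}_l)$, and $\Sigma={\rm span}\{\mathbf{1}_l\}$. The partition is a \emph{pattern} if $\mathbf{W}\mathbf{1}_m=\sum_l c_{lm}\mathbf{1}_l$ for some numbers $c_{lm}$. The orbits of any group of network symmetries form a pattern. As in Ref.~\cite{Lin}, the target is generated by the control network
\begin{equation}
\dot{\mathbf{s}}_l=\mathbf{F}(\mathbf{s}_l)+\varepsilon\sum_{m=1}^{M}c_{lm}\mathbf{H}\mathbf{s}_m ,
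\label{control}
\end{equation}
whose state we denote by $\mathbf{s}$. The scheme of Ref.~\cite{Lin} corresponds to $P=\{1,\ldots,N\}$ and $\mathbf{u}_i=-\varepsilon\eta(\mathbf{x}_i-\mathbf{s}_{\ell(i)})$.

Our controller measures only the signals $\mathbf{y}_i=\mathbf{H}(\mathbf{x}_i-\mathbf{s}_{\ell(i)})$ with $i\in P$. The vector $\bm{\xi}$ of all deviations $\mathbf{x}_i-\mathbf{s}_{\ell(i)}$ obeys
\begin{equation}
\dot{\bm{\xi}}=\mathbf{J}(t)\bm{\xi}+\mathcal{B}\mathbf{u}+O(|\bm{\xi}|^2),\qquad \mathbf{y}=\mathcal{C}\bm{\xi},\qquad
\mathbf{J}=\sum_l\mathbf{E}_l\otimes\mathbf{A}_l(t)+\varepsilon\mathbf{W}\otimes\mathbf{H}.
\label{var}
\end{equation}
Here $\mathbf{A}_l=D\mathbf{F}(\mathbf{s}_l)$, $\mathcal{B}=\mathbf{B}\otimes\mathbf{H}$ and $\mathcal{C}=\mathbf{B}^T\otimes\mathbf{H}$, and the columns of $\mathbf{B}$ are the unit vectors $\mathbf{e}_i$, $i\in P$. The remainder does not involve $\mathbf{u}$. Let $\bm{\Phi}(t,t')$ be the propagator of $\dot{\bm{\xi}}=\mathbf{J}\bm{\xi}$.

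We call a subspace $U\subset\mathbb{R}^N$ a \emph{block} if it is invariant under $\mathbf{W}$ and all the $\mathbf{E}_l$. These are the subspaces used in simultaneous block diagonalization \cite{Irving,Zhang}. If $U$ is a block, so is $U^\perp$, and $U\otimes\mathbb{R}^n$ is invariant under $\mathbf{J}$ and $\mathbf{J}^T$. The \emph{pinning space} $U_P$ is the smallest block containing $\mathbf{e}_i$ for all $i\in P$. It is found in at most $N$ rounds by applying $\mathbf{W}$ and the $\mathbf{E}_l$ until the span stops growing. We put $\mathcal{U}_P=U_P\otimes\mathbb{R}^n$. The range of $\mathcal{B}$ lies in $\mathcal{U}_P$, and $\mathcal{C}$ vanishes on $\mathcal{U}_P^\perp$.

We call a state of the control network \emph{regular} for $P$ if two conditions hold along its trajectory:

(O) no nonzero solution of $\dot{\bm{\xi}}=\mathbf{J}\bm{\xi}$ in $\mathcal{U}_P$ has $\mathcal{C}\bm{\xi}\equiv0$;

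(C) no nonzero solution of $\dot{\bm{\xi}}=-\mathbf{J}^T\bm{\xi}$ in $\mathcal{U}_P$ has $\mathcal{B}^T\bm{\xi}\equiv0$.

By analyticity, these conditions do not depend on the time interval on which they are tested. Regularity is thus a property of the whole trajectory. For any $t_k$ and any $\tau>0$, it is equivalent to the positive definiteness on $\mathcal{U}_P$ of the Gramians
\begin{equation}
\mathcal{G}_o=\int_{t_k}^{t_k+\tau}\bm{\Phi}(t,t_k)^T\mathcal{C}^T\mathcal{C}\bm{\Phi}(t,t_k)\,dt,\qquad
\mathcal{G}_c=\int_{t_k+\tau}^{t_k+2\tau}\bm{\Phi}(t_k,t)\mathcal{B}\mathcal{B}^T\bm{\Phi}(t_k,t)^T dt .
\end{equation}
In particular, the regular states form an open set.

The feedback works in cycles. Fix $\tau$ and a compact set $\mathcal{R}$ of regular states. Let $t_0$ be the first time $t\geq0$ with $\mathbf{s}(t)\in\mathcal{R}$, and $t_{k+1}$ the first such time with $t\geq t_k+2\tau$. During $[t_k,t_k+\tau]$ the controller records $\mathbf{y}$. During $[t_k+\tau,t_k+2\tau]$ it applies
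\begin{equation}
\mathbf{u}(t)=-\mathcal{B}^T\bm{\Phi}(t_k,t)^T\mathcal{G}_c^{-1}\hat{\bm{\xi}}_k,\qquad
\hat{\bm{\xi}}_k=\mathcal{G}_o^{-1}\int_{t_k}^{t_k+\tau}\bm{\Phi}(t',t_k)^T\mathcal{C}^T\mathbf{y}(t')\,dt',
\label{law}
\end{equation}
with the inverses taken on $\mathcal{U}_P$. At all other times $\mathbf{u}=0$. This is standard Gramian estimation and steering \cite{SontagBook}, applied intermittently as in act-and-wait control \cite{Insperger}. The input is linear in the recorded signals, its gains depend only on $\mathbf{s}(t_k)$, and it vanishes on the target.

We say that the pattern is \emph{controlled at rate} $\gamma<0$ if there is a constant $c$ such that
\begin{equation}
|\bm{\xi}(t)|\leq c\,e^{\gamma t}|\bm{\xi}(0)|\qquad(t\geq0)
\label{rate}
\end{equation}
for all sufficiently small $\bm{\xi}(0)$. Two questions remain. Which rates can be reached from a given set $P$? And are the targets produced by Eq.~(\ref{control}) regular?

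\section{Theoretical analysis}

We begin with two properties of blocks.

\medskip
\noindent\textbf{Lemma 1.} \emph{(i) If $P$ is nonempty, then $\Sigma\subset U_P$. The only nonzero block inside $\Sigma$ is $\Sigma$ itself. (ii) A block $U\subset U_P$ whose vectors vanish at all pinned nodes is zero.}

\emph{Proof.} The network is connected, so the projector onto the uniform vector is a polynomial in $\mathbf{W}$. A block containing a vector with nonzero sum therefore contains the uniform vector, and hence every $\mathbf{1}_l$. This applies to $U_P$. It also applies to a nonzero block inside $\Sigma$, which must contain some $\mathbf{1}_l$. In (ii), $U^\perp$ is a block containing $\mathbf{e}_i$ for all $i\in P$, so $U\subset U_P\subset U^\perp$. $\square$

\medskip
Let $\mu$ be a compactly supported ergodic probability measure of Eq.~(\ref{control}), carried for example by a chaotic attractor or a periodic orbit. For a block $U$, let $\Lambda(U)$ be the largest Lyapunov exponent of $\bm{\Phi}$ on $U\otimes\mathbb{R}^n$, with $\Lambda(\{0\})=-\infty$. We define
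\begin{equation}
\Lambda_P=\Lambda(U_P^\perp).
\end{equation}

\noindent\textbf{Theorem 1.} \emph{The following holds for $\mu$-almost every target.}

\emph{(a) No choice of inputs on $P$, even with full knowledge of the network state, controls the pattern at a rate $\gamma<\Lambda_P$.}

\emph{(b) Suppose that the regular states have positive measure, and choose $\mathcal{R}$ in the support of $\mu$ with $\mu(\mathcal{R})>0$. Then Eq.~(\ref{law}) controls the pattern at every rate $\gamma$ with $\Lambda_P<\gamma<0$.}

\emph{Proof.} Let $\bm{\Pi}^\perp$ be the orthogonal projector onto $\mathcal{U}_P^\perp$. It commutes with $\mathbf{J}$ and annihilates $\mathcal{B}\mathbf{u}$. Take $\bm{\xi}(0)=\delta\mathbf{f}$ with a unit vector $\mathbf{f}\in\mathcal{U}_P^\perp$. If Eq.~(\ref{rate}) holds, then Eq.~(\ref{var}) gives $\bm{\Pi}^\perp\bm{\xi}(t)=\delta\bm{\Phi}(t,0)\mathbf{f}+O(\delta^2)$ at each fixed $t$. Letting $\delta\to0$ yields $|\bm{\Phi}(t,0)\mathbf{f}|\leq ce^{\gamma t}$. Hence $\Lambda_P\leq\gamma$, which proves (a).

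For (b), put $\bm{\xi}_k=\bm{\xi}(t_k)$ and $\Delta_k=t_{k+1}-t_k\geq2\tau$. By Birkhoff's theorem, the time spent in $\mathcal{R}$ up to time $t$ is $\mu(\mathcal{R})t+o(t)$. There is no visit to $\mathcal{R}$ in $(t_k+2\tau,t_{k+1})$, so $\Delta_k=o(t_k)$.

In the linearized system, Eq.~(\ref{law}) gives $\hat{\bm{\xi}}_k=(\mathbf{I}-\bm{\Pi}^\perp)\bm{\xi}_k$ and $\bm{\xi}_{k+1}=\bm{\Phi}(t_{k+1},t_k)(\bm{\xi}_k-\hat{\bm{\xi}}_k)$. The inverse Gramians are bounded on $\mathcal{R}$. By Gronwall's inequality there is therefore a constant $L$ with the following property. Whenever $e^{L\Delta_k}|\bm{\xi}_k|\leq1$, the nonlinear system obeys $|\bm{\xi}(t)|\leq e^{L\Delta_k}|\bm{\xi}_k|$ on $[t_k,t_{k+1}]$, and
\begin{equation}
\bm{\xi}_{k+1}=\bm{\Phi}(t_{k+1},t_k)\bm{\Pi}^\perp\bm{\xi}_k+\mathbf{r}_k,\qquad |\mathbf{r}_k|\leq e^{L\Delta_k}|\bm{\xi}_k|^2 .
\label{step}
\end{equation}
Choose $\gamma'>\Lambda_P$ and $\delta>0$ with $\gamma'+2\delta<\gamma$. By the multiplicative ergodic theorem \cite{BP}, almost every target has a constant $c_0\geq1$ such that
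$\|\bm{\Phi}(t,t')\bm{\Pi}^\perp\|\leq c_0e^{\gamma'(t-t')+\delta t'}$ for $t\geq t'\geq0$. Put $h_k=e^{-\gamma't_k}|\bm{\xi}_k|$. Iterating Eq.~(\ref{step}) and using $\Delta_j=o(t_j)$, we obtain
\begin{equation}
h_k\leq c_0e^{\delta t_0}h_0+c_0\sum_{j<k}e^{(\gamma'+\delta)t_j+(L+\delta-\gamma')\Delta_j}h_j^2
\leq c_1h_0+c_1\sum_{j<k}e^{\gamma t_j}h_j^2 .
\end{equation}
The series $\sum_je^{\gamma t_j}$ converges because $t_j\geq2\tau j$. For small $h_0$, induction gives $h_k\leq2c_1h_0$. At each step it also gives $e^{L\Delta_k}|\bm{\xi}_k|\leq c_2e^{\gamma t_k}h_0\leq1$, which justifies the next use of Eq.~(\ref{step}). Between the times $t_k$ we lose a factor $e^{O(\Delta_k)}$, and this is absorbed by $\gamma-\gamma'>0$. The interval $[0,t_0]$ changes only the constant in Eq.~(\ref{rate}). $\square$

\medskip
The condition $\Lambda_P<0$ can be stated in terms of the usual stability analysis. Decompose $\mathbb{R}^N$ into orthogonal minimal blocks. Call a block unstable if $\Lambda\geq0$, and let $U_+$ be the sum of the unstable blocks in the decomposition. If $U_+\subset U_P$, then $U_P^\perp\subset U_+^\perp$ and $\Lambda_P<0$. Otherwise some unstable minimal block has a nonzero projection onto $U_P^\perp$. This projection commutes with $\mathbf{W}$ and the $\mathbf{E}_l$, and it is injective by minimality. Its image then carries the same variational equation, so $\Lambda_P\geq0$. A regular target can thus be controlled from $P$ if and only if
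\begin{equation}
U_+\subset U_P .
\label{criterion}
\end{equation}

It remains to prove regularity, which is the main difficulty. It can fail, for example at a steady pattern with a degenerate eigenvalue. We call a target \emph{proper} if no $\mathbf{s}_l(t)$ is constant and no two of them coincide identically.

\medskip
\noindent\textbf{Theorem 2.} \emph{Fix the network, the pattern, $\mathbf{H}\neq0$ and an analytic vector field $\mathbf{F}_0$. For every sufficiently large $d$ and Lebesgue-almost every polynomial vector field $\mathbf{p}$ of degree at most $d$, the oscillator $\mathbf{F}=\mathbf{F}_0+\mathbf{p}$ has the following property. For every $\varepsilon\neq0$ and every nonempty $P$, every proper target is regular.}

\medskip
The same $\mathbf{p}$ is added at every node, so all symmetries are kept. The proof adapts three known tools: a switching argument for linear systems \cite{Sun}, the extension of finite jets used for universal inputs \cite{Sontag}, and the infinite-codimension method \cite{Tougeron,GK}.

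\emph{Proof.} There are finitely many sets $P$, so we fix one. We prove (O). The proof of (C) is the same with $\mathbf{A}_l$, $\mathbf{H}$ and $\varepsilon$ replaced by $-\mathbf{A}_l^T$, $\mathbf{H}^T$ and $-\varepsilon$ in the linear system. All solutions below lie in $\mathcal{U}_P$.

\emph{Step 1: freely chosen Jacobians.} For the moment, let the $\mathbf{A}_l(t)$ be arbitrary piecewise constant matrices on a finite interval. Call an initial vector silent for such a path if it gives $\mathbf{y}\equiv0$. Let $\mathcal{N}_*$ be the space of vectors that are silent for all paths. A constant segment can be placed in front of any path, so $\mathcal{N}_*$ is invariant under $\mathbf{J}$ for every choice of the $\mathbf{A}_l$. It is therefore invariant under $\mathbf{W}\otimes\mathbf{H}$ and all matrices $\mathbf{E}_l\otimes\mathbf{A}$. Invariance under all $\mathbf{I}\otimes\mathbf{A}$ gives $\mathcal{N}_*=U\otimes\mathbb{R}^n$. Since $\mathbf{H}\neq0$, the space $U$ is a block whose vectors vanish on $P$. By Lemma 1, $\mathcal{N}_*=0$.

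Now choose a path whose silent space has the least dimension. No continuation of this path can shrink that space, so its image at the end of the path lies in $\mathcal{N}_*$. The silent space is therefore zero, and the observability Gramian of the path is positive definite. The Gramian is continuous in the $L^1$ norm of the path. Polynomials with finitely many prescribed derivatives at $t=0$ are dense in $L^1$. Hence any finite list of derivatives $\mathbf{A}_l^{(j)}(0)$ extends to a polynomial path that satisfies (O).

\emph{Step 2: failure has large codimension.} We have $\mathbf{y}^{(j)}=\mathcal{C}_j\bm{\xi}$, where
\begin{equation}
\mathcal{C}_0=\mathcal{C},\qquad \mathcal{C}_{j+1}=\dot{\mathcal{C}}_j+\mathcal{C}_j\mathbf{J}.
\label{Cj}
\end{equation}
Call $(\varepsilon,\{\mathbf{A}_l^{(j)}(0)\}_{j\leq k})$ a $k$-jet. We identify the set $\varepsilon\neq0$ with the algebraic curve $\varepsilon\varepsilon'=1$. Let $Z_k$ be the set of $k$-jets for which $\mathcal{C}_0,\ldots,\mathcal{C}_{k+1}$ have a common nonzero null vector in $\mathcal{U}_P$ at $t=0$. It is a real algebraic set, and $Z_{k+1}\subset Z_k\times\mathbb{R}^{Mn^2}$. Its codimension is thus nondecreasing in $k$.

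Suppose that the codimension has the same finite value for all large $k$. A proper algebraic subset of an irreducible set has smaller dimension \cite{BCR}. Each top-dimensional irreducible component of $Z_{k+1}$ then equals $Y\times\mathbb{R}^{Mn^2}$ for a top-dimensional component $Y$ of $Z_k$. There are finitely many components, so one of them persists for all larger $k$. Every extension of a jet in this component lies in the corresponding set $Z_{k'}$. For a polynomial extension, some nonzero solution then has all derivatives of $\mathbf{y}$ equal to zero, and so $\mathbf{y}\equiv0$. This contradicts Step 1. We may therefore fix $k$ with ${\rm codim}\,Z_k\geq Mn+2$.

\emph{Step 3: Jacobians produced by the oscillators.} Let $d\geq M(k+2)-1$. Consider the open set of triples $(\mathbf{p},\varepsilon,\mathbf{s})$ for which the $\mathbf{s}_l$ are distinct and all $\dot{\mathbf{s}}_l\neq0$. We show that the map from a triple to the $k$-jet of its trajectory is a submersion. Fix $l$, an order $j\leq k$ and an $n\times n$ matrix $\mathbf{R}$. Choose a linear function $\sigma$ with $\sigma(\dot{\mathbf{s}}_l)=1$, and set
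\begin{equation}
\mathbf{g}(\mathbf{z})=\sigma(\mathbf{z})^j\mathbf{R}\mathbf{z}-\frac{j}{j+1}\sigma(\mathbf{z})^{j+1}\mathbf{R}\dot{\mathbf{s}}_l .
\end{equation}
This polynomial is homogeneous of degree $j+1$, and $D\mathbf{g}(\dot{\mathbf{s}}_l)=\mathbf{R}$. Vary $\mathbf{p}$ in the direction $\mathbf{g}(\mathbf{x}-\mathbf{s}_l)\prod_{m\neq l}f_m(\mathbf{x})^{k+2}$, where $f_m$ is affine with $f_m(\mathbf{s}_m)=0$ and $f_m(\mathbf{s}_l)=1$. The first variation of the trajectory is $O(t^{j+2})$. The first variation of $\mathbf{A}_m(t)$ is therefore $\delta_{lm}t^j\mathbf{R}+O(t^{j+1})$. These variations are triangular in $j$ and span all directions at fixed $\varepsilon$. Since $\varepsilon$ is itself a coordinate, the map is a submersion.

The set $Z_k$ is a finite union of manifolds of codimension at least $Mn+2$, and so is its preimage. The variables $(\varepsilon,\mathbf{s})$ account for only $Mn+1$ dimensions. The projection of the preimage onto the space of polynomials $\mathbf{p}$ thus has measure zero. For every other $\mathbf{p}$, condition (O) holds at all states with distinct $\mathbf{s}_l$ and nonzero $\dot{\mathbf{s}}_l$. By analyticity, every proper target passes through such a state. $\square$

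\medskip
A generic statement need not cover a particular oscillator. We now treat the one simulated in Ref.~\cite{Lin},
\begin{equation}
\mathbf{F}=[\alpha(y-x),\;rx-y-xz,\;xy-bz]^T,\qquad \mathbf{H}[x,y,z]^T=[0,x,0]^T,
\label{lorenz}
\end{equation}
with $\alpha=10$, $r=35$ and $b=8/3$. For eigenvalues $\lambda,\lambda'$ of $\mathbf{W}$, equal or not, put $\kappa=1481/4+10\varepsilon\lambda$ and $\kappa'=1481/4+10\varepsilon\lambda'$. The numbers $\theta=\pm\sqrt{\kappa}\pm\sqrt{\kappa'}$ are the roots of $(\theta^2+\kappa'-\kappa)^2=4\theta^2\kappa'$, that is, of
\begin{equation}
\theta^2(\theta^2-1481)=20\varepsilon\theta^2(\lambda+\lambda')-100\varepsilon^2(\lambda-\lambda')^2 .
\label{res}
\end{equation}
We call $\varepsilon$ \emph{resonant} if some such root is a nonzero integer multiple of $1/3$. Since 1481 is not a square, each such $\theta$ allows at most two values of $\varepsilon$ for given $\lambda,\lambda'$. The roots are bounded when $\varepsilon$ is bounded, so every bounded interval contains only finitely many resonant values.

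\medskip
\noindent\textbf{Theorem 3.} \emph{Consider the Lorenz oscillators (\ref{lorenz}) with any network, any pattern, any nonempty $P$ and any nonresonant $\varepsilon\neq0$. The states that are not regular form a proper algebraic subset of $\mathbb{R}^{3M}$.}

\medskip
We shall find a regular state near the $z$ axes of the oscillators. There the problem reduces to the equations
\begin{align}
\ddot{\bm{\psi}}&=(\mathbf{K}-\zeta\mathbf{Q})\bm{\psi},\label{hom}\\
\ddot{\bm{\phi}}&=(\mathbf{K}-\zeta\mathbf{Q})\bm{\phi}+\zeta^{\nu}\mathbf{G}\bm{\psi}.\label{inh}
\end{align}
Here $\zeta=e^{-bt}$, $\nu\in\{1,25/8\}$, $\mathbf{K}=(1481/4)\mathbf{I}+10\varepsilon\mathbf{W}$, and $\mathbf{Q}=\sum_lq_l\mathbf{E}_l$ with distinct $q_l>0$. The constant map $\mathbf{G}$ commutes with $\mathbf{Q}$. We first prove two lemmas about these equations, for nonresonant $\varepsilon\neq0$. They use the classical device of studying a linear differential equation through its rational endomorphisms \cite{PS}.

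\medskip
\noindent\textbf{Lemma 2.} \emph{Let $U_1,U_2$ be blocks and $\mathbf{G}:U_1\to U_2$. Let $\mathbf{S}=\sum\mathbf{S}_m\zeta^m$ and $\mathbf{T}=\sum\mathbf{T}_m\zeta^m$ be finite sums of maps $U_1\to U_2$, with $m\in\nu+\mathbb{Z}$. Suppose that $\bm{\phi}=\mathbf{S}\bm{\psi}+\mathbf{T}\dot{\bm{\psi}}$ solves Eq.~(\ref{inh}) for every solution $\bm{\psi}$ of Eq.~(\ref{hom}) in $U_1$. Then $\mathbf{S}$ and $\mathbf{T}$ are constant, they commute with $\mathbf{W}$ and all $\mathbf{E}_l$, and $\mathbf{G}=b\mathbf{T}\mathbf{Q}$.}

\emph{Proof.} Comparing the coefficients of $\zeta^m\dot{\bm{\psi}}$ and of $\zeta^m\bm{\psi}$ gives
\begin{align}
b^2m^2\mathbf{T}_m-2bm\mathbf{S}_m+[\mathbf{T}_m,\mathbf{K}]&=[\mathbf{T}_{m-1},\mathbf{Q}],\label{rec1}\\
b^2m^2\mathbf{S}_m-2bm\mathbf{T}_m\mathbf{K}+[\mathbf{S}_m,\mathbf{K}]&=[\mathbf{S}_{m-1},\mathbf{Q}]-b(2m-1)\mathbf{T}_{m-1}\mathbf{Q}+\delta_{m\nu}\mathbf{G}.\label{rec2}
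\end{align}
Call $\sum_l\mathbf{E}_l\mathbf{Y}\mathbf{E}_l$ the diagonal part of a map $\mathbf{Y}$. The diagonal part of $[\mathbf{Y},\mathbf{Q}]$ is zero, and $[\mathbf{Y},\mathbf{Q}]=0$ exactly when $\mathbf{Y}$ equals its diagonal part.

If $\mathbf{S}=\mathbf{T}=0$, then $\mathbf{G}=0$ and we are done. Otherwise let $m$ be the highest exponent present, and suppose that $m\geq\nu$. The equations at order $m+1$ read $[\mathbf{T}_m,\mathbf{Q}]=0$ and $[\mathbf{S}_m,\mathbf{Q}]=b(2m+1)\mathbf{T}_m\mathbf{Q}$. Taking diagonal parts gives $\mathbf{T}_m=0$, and hence $[\mathbf{S}_m,\mathbf{Q}]=0$. The diagonal part of Eq.~(\ref{rec1}) then gives $\mathbf{S}_m=0$, a contradiction. All exponents are therefore smaller than $\nu$.

Next let $m$ be the lowest exponent present. Both right-hand sides vanish at this order. Matrix elements between eigenvectors of $\mathbf{K}$ give $2\times2$ linear systems with determinant $(\theta^2+\kappa'-\kappa)^2-4\theta^2\kappa'$, where $\theta=bm$ is an integer multiple of $1/3$. Nonresonance forces $m=0$. Thus $\nu=1$, and $\mathbf{S}$ and $\mathbf{T}$ are constant. Order $0$ shows that they commute with $\mathbf{K}$. Order $1$ gives $[\mathbf{T},\mathbf{Q}]=0$ and $[\mathbf{S},\mathbf{Q}]=b\mathbf{T}\mathbf{Q}-\mathbf{G}$. Taking diagonal parts shows that both sides of the last equation vanish. Finally, $\mathbf{W}$ is a polynomial in $\mathbf{K}$, and each $\mathbf{E}_l$ is a polynomial in $\mathbf{Q}$. $\square$

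\medskip
Consider a first-order linear system whose coefficients are polynomials in $\zeta$. We call a linear space of its solutions \emph{rational} if the space of their values has, for all but finitely many $\zeta$, a basis given by fixed rational functions of $\zeta$. Three facts will be used.

First, the solutions on which given components vanish identically form a rational space. Indeed, their values form the common kernel of matrices built as in Eq.~(\ref{Cj}), and these are polynomials in $\zeta$. Second, projecting a rational space onto a closed subsystem gives a rational space. Third, a rational solution of such a system, possibly with polynomial forcing, is a Laurent polynomial. This holds because $d/dt=-b\zeta\,d/d\zeta$, so that the only singular points are $\zeta=0$ and $\infty$.

\medskip
\noindent\textbf{Lemma 3.} \emph{A rational space $\mathcal{N}$ of real solutions of Eq.~(\ref{hom}) consists of all the solutions with values in some block.}

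\emph{Proof.} Put $\rho=\zeta^{-1/2}$ and $\mathbf{w}=(\mathbf{w}_1,\mathbf{w}_2)=(\bm{\psi},\rho\dot{\bm{\psi}})$. Then
\begin{equation}
\rho\dot{\mathbf{w}}=[\mathbf{L}+O(\rho)]\mathbf{w},\qquad \mathbf{L}=\begin{pmatrix}0&\mathbf{I}\\-\mathbf{Q}&0\end{pmatrix}.
\end{equation}
Let $\bm{\Pi}_0(\rho)$ be the orthogonal projector onto the values of $\mathcal{N}$ in these variables. It is rational and bounded, and so it is analytic at $\rho=0$. Differentiating $\mathbf{w}=\bm{\Pi}_0\mathbf{w}$ and using $\dot\rho=b\rho/2$ gives $(\mathbf{I}-\bm{\Pi}_0)\mathbf{L}\bm{\Pi}_0=O(\rho)$. The range of $\bm{\Pi}_0(0)$ is therefore invariant under $\mathbf{L}$.

The form $\langle\mathbf{w},\mathbf{w}'\rangle=\mathbf{w}_1\cdot\mathbf{w}_2'-\mathbf{w}_2\cdot\mathbf{w}_1'$ satisfies $\langle\mathbf{w},\mathbf{L}\mathbf{w}\rangle=-\mathbf{w}_1\cdot\mathbf{Q}\mathbf{w}_1-|\mathbf{w}_2|^2<0$ for $\mathbf{w}\neq0$. It is thus nondegenerate on the range of $\bm{\Pi}_0(0)$, and also on that of $\bm{\Pi}_0(\rho)$ for small $\rho$. Up to the factor $\rho$, this form is the Wronskian, which is conserved because $\mathbf{K}-\zeta\mathbf{Q}$ is symmetric. The solution space is consequently the direct sum of $\mathcal{N}$ and its Wronskian complement.

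In the variables $(\bm{\psi},\dot{\bm{\psi}})$, the projector $\bm{\Pi}$ onto $\mathcal{N}$ along this complement is rational in $\zeta$. It maps solutions to solutions, so $\dot{\bm{\Pi}}$ is the commutator of the system matrix with $\bm{\Pi}$. It is therefore a Laurent polynomial. Apply Lemma 2 to its first block row, with $\mathbf{G}=0$ and $\nu=1$. We find that $\bm{\Pi}$ acts as $\bm{\psi}\mapsto\mathbf{S}\bm{\psi}$, where $\mathbf{S}$ is constant and commutes with $\mathbf{W}$ and the $\mathbf{E}_l$. The range of $\mathbf{S}$ is the required block. $\square$

\medskip
\emph{Proof of Theorem 3.} The matrices (\ref{Cj}), and their analogs for (C), are polynomials in $\mathbf{s}$. The nonregular states thus form an algebraic set, and it suffices to find one regular state.

We use the classical variables $(x,\dot x,v)$ with $v=\alpha z-x^2/2$. This change acts on each node separately, so it preserves $\mathcal{U}_P$ and regularity. With $a=\alpha+1$ and $\beta=2\alpha-b$, the network becomes
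\begin{equation}
\ddot x_i+a\dot x_i=\Big[\alpha(r-1)-v_i-\frac{x_i^2}{2}\Big]x_i+\alpha\varepsilon\sum_jw_{ij}x_j+\alpha u_i,\qquad
\dot v_i=-bv_i+\frac{\beta}{2}x_i^2 ,
\end{equation}
where $u_i$ is the first component of $\mathbf{u}_i$. Along the target, put $\mathbf{X}=\sum_lx_l\mathbf{E}_l$ and $\mathbf{M}=\alpha(r-1)\mathbf{I}+\alpha\varepsilon\mathbf{W}-\sum_l(v_l+3x_l^2/2)\mathbf{E}_l$. The equations in (O) and (C) take the form
\begin{equation}
\ddot{\bm{\chi}}\pm a\dot{\bm{\chi}}=\mathbf{M}\bm{\chi}-\mathbf{X}\bm{\omega},\qquad
\pm\dot{\bm{\omega}}=-b\bm{\omega}+\beta\mathbf{X}\bm{\chi}.
\label{pm}
\end{equation}
For (O) the upper signs apply, and $\bm{\chi},\bm{\omega}$ are the variations of $x,v$. For (C) the lower signs apply; $\bm{\chi}$ is the adjoint variable of $\dot x$, and $\bm{\omega}$ is $-\beta$ times that of $v$. In both cases we must show that a solution in $U_P$ is zero if $\bm{\chi}$ vanishes identically on $P$.

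Start the control network at $x_l=\delta$, $\dot x_l=0$, $v_l=q_l$, and let $\delta\to0$. Uniformly for $0\leq t\leq1$, we have $v_l\to q_l\zeta$ and $x_l/\delta\to e^{-at/2}\psi_l$. Since $a^2/4+\alpha(r-1)=1481/4$, the vector $\bm{\psi}=\sum_l\psi_l\mathbf{1}_l$ is a nonzero solution of Eq.~(\ref{hom}) in $\Sigma$. In the variables $\bm{\phi}=e^{\pm at/2}\bm{\chi}$ and $\tilde{\bm{\omega}}=-\delta\,\bm{\omega}$, the coefficients of Eq.~(\ref{pm}) converge uniformly. In the limit $\tilde{\bm{\omega}}=e^{\mp bt}\bm{\omega}_0$ with $\bm{\omega}_0\in U_P$, and $\bm{\phi}$ obeys Eq.~(\ref{inh}). The map $\mathbf{G}:\Sigma\to U_P$ is given by $\mathbf{G}\mathbf{1}_l=\mathbf{E}_l\bm{\omega}_0$. The exponent is $\nu=1$ for the upper signs and $\nu=(a-b)/b=25/8$ for the lower signs. Positivity of a Gramian persists under small perturbations. It is therefore enough to show that, in the limit, $\bm{\phi}\equiv0$ on $P$ implies $\bm{\omega}_0=0$ and $\bm{\phi}\equiv0$.

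Suppose first that $\bm{\omega}_0=0$. The solutions of Eq.~(\ref{hom}) in $U_P$ that vanish on $P$ form a rational space. By Lemmas 3 and 1(ii), this space is zero.

Now let $\bm{\omega}_0$ be any vector for which Eq.~(\ref{inh}), with the above $\bm{\psi}$, has a solution in $U_P$ that vanishes on $P$. Keep $\bm{\omega}_0$ fixed, and consider all solutions $(\bm{\phi},\bm{\psi})$ of Eqs.~(\ref{hom}) and (\ref{inh}) in $U_P\times\Sigma$ with $\bm{\phi}\equiv0$ on $P$. In the variables $(\zeta^{-\nu}\bm{\phi},\zeta^{-\nu}\dot{\bm{\phi}},\bm{\psi},\dot{\bm{\psi}})$ the coefficients are polynomials in $\zeta$, so these solutions form a rational space. Its projection onto $\bm{\psi}$ is injective by the preceding paragraph. The image is nonzero, so by Lemmas 3 and 1(i) it contains every solution in $\Sigma$. The space is thus the graph of a rational matrix function of $\zeta$. This function solves a linear system with constant forcing, and hence is a Laurent polynomial.

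We conclude that $\bm{\phi}=\mathbf{S}\bm{\psi}+\mathbf{T}\dot{\bm{\psi}}$ as in Lemma 2. The values $(\bm{\psi},\dot{\bm{\psi}})$ at a given time are arbitrary in $\Sigma\times\Sigma$, so $\mathbf{B}^T\mathbf{T}=0$. By Lemma 2 the range of $\mathbf{T}$ is a block inside $U_P$, and by Lemma 1(ii) it is zero. Hence $\mathbf{G}=b\mathbf{T}\mathbf{Q}=0$ and $\bm{\omega}_0=0$. $\square$

\medskip
The three theorems give the following picture. Take a generic oscillator with a measure carried by proper targets. Alternatively, take the Lorenz oscillator at nonresonant coupling, with a measure not carried by the exceptional sets of Theorem 3. The pinned nodes can then remove every small perturbation in the pinning space, and to first order they have no effect on its complement. The infimum of the attainable rates is $\Lambda_P$ when $\Lambda_P<0$, and no rate is attainable otherwise. The least number of pinned nodes is exactly
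\begin{equation}
N_{\min}=\min\{|P|:\ U_+\subset U_P\}.
\label{Nmin}
\end{equation}

When $U_P=\mathbb{R}^N$, every rate is attainable, and no invariant measure is needed if the feedback may be nonlinear. Indeed, start one cycle at a regular state. The map $\bm{\xi}(0)\mapsto\hat{\bm{\xi}}_0$ has derivative $\mathbf{I}$ at zero, so the record determines every small $\bm{\xi}(0)$ exactly. Replace $\hat{\bm{\xi}}_0$ in the input (\ref{law}) by a free vector. The derivative of $\bm{\xi}(2\tau)$ with respect to this vector is $-\bm{\Phi}(2\tau,0)$, which is invertible. By the implicit function theorem, a choice of size $O(|\bm{\xi}(0)|)$ gives $\bm{\xi}(2\tau)=0$, and Eq.~(\ref{rate}) follows for every $\gamma$. For Lorenz oscillators at nonresonant coupling, this applies to Lebesgue-almost every initial state of the control network.

\section{Applications}

We now evaluate Eq.~(\ref{Nmin}) for several networks, under the hypotheses stated above it. The pinning space can often be found by hand. Let $P$ be nonempty, and call node $i$ \emph{marked} if $\mathbf{e}_i\in U_P$. Pinned nodes are marked, and marks spread by two rules.

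(1) If a marked node $i$ has all but one of its neighbors in $V_l$ marked, then the remaining one is marked. This follows from $\mathbf{E}_l\mathbf{W}\mathbf{e}_i\in U_P$. It is the zero forcing rule \cite{Burgarth}, applied to each cluster separately.

(2) If all but one of the nodes of $V_l$ are marked, so is the last. This follows from $\mathbf{1}_l\in U_P$.

Rule (2) alone gives $N_{\min}\leq\max(1,N-M)$ for every pattern.

\subsection{Small-size network}

The six-node network of Ref.~\cite{Lin} is a ring with the shortcuts $(1,4)$, $(2,6)$ and $(3,5)$. The link $(1,4)$ has weight $0.8$ and the others have weight $1$. Its two reflections and its rotation give the patterns
\[
\mathbf{S}_1:\ \{1\},\{2,6\},\{3,5\},\{4\};\qquad
\mathbf{S}_2:\ \{1,4\},\{2,3\},\{5,6\};\qquad
\mathbf{S}_3:\ \{1,4\},\{2,5\},\{3,6\}.
\]
Pin node 2, whose neighbors are 1, 3 and 6. For $\mathbf{S}_1$ and $\mathbf{S}_2$ these lie in different clusters, so rule (1) marks them and rule (2) marks 4 and 5. For $\mathbf{S}_3$, node 2 marks 1, node 1 marks 6, and rule (2) marks the rest. Thus $U_P=\mathbb{R}^6$ in all three cases. One pinned node replaces the six of Ref.~\cite{Lin}, and every rate is attainable. This includes the pattern $\mathbf{S}_3$, which is classified there as structurally unstable.

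The coupling $\varepsilon=1$ used in Ref.~\cite{Lin} is nonresonant. The eigenvalues of $\mathbf{W}$ are $0$, $-3$ (twice), $-5$ and $(-33\pm\sqrt{209})/10$. Hence $4\kappa$ is one of $1481$, $1361$, $1281$ and $1349\pm4\sqrt{209}$. A nonzero rational root of $(\theta^2+\kappa'-\kappa)^2=4\theta^2\kappa'$ would make one of these a square in $\mathbb{Q}(\sqrt{209})$. The first three are neither rational squares nor $209$ times rational squares. The last two have norm $1816457$, which is not a square.

\subsection{Power-grid network}

The Nepal power grid, as treated in Ref.~\cite{Lin}, is an unweighted network of 15 nodes. It has three clusters of sizes $n_l=5,3,5$ and two single-node clusters. On the zero-sum vectors supported on the three large clusters, $\mathbf{W}$ acts as the scalars $-8$, $-14$ and $-9$, respectively. Every such vector spans a block, and these blocks together with $\Sigma$ span $\mathbb{R}^{15}$. Call a cluster unstable if its blocks are unstable.

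If two nodes $i,j$ of an unstable cluster are unpinned, then $\mathbf{e}_i-\mathbf{e}_j$ spans an unstable block orthogonal to $U_P$, and control is impossible. If all but one of its nodes are pinned, rule (2) marks the whole cluster. Whenever some cluster is unstable, we therefore have
\begin{equation}
N_{\min}=\sum_{l\ {\rm unstable}}(n_l-1).
\end{equation}
With all three clusters unstable, exactly 10 nodes are needed instead of 15. This also shows that the bound $N-M$ can be attained. If no cluster is unstable, any single node locks the pattern to the control network.

The coupling $\varepsilon=0.3$ used in Ref.~\cite{Lin} is again nonresonant. Equation (\ref{res}) becomes $\theta^2(\theta^2-1481)=6\theta^2(\lambda+\lambda')-9(\lambda-\lambda')^2$, where $\lambda,\lambda'$ are algebraic integers. A rational root is then an integer, and it is divisible by 3 because $1481\equiv2\pmod 3$. On the other hand, $-15\leq\lambda\leq0$ gives $18<\sqrt{\kappa}<19.25$. Thus $|\theta|<1.25$ or $36<|\theta|<38.5$, and neither range contains a nonzero multiple of 3.

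\subsection{Large-size networks}

Suppose that no node has two neighbors in the same cluster. Rule (1) then spreads a mark along every link, so \emph{any single node} gives $U_P=\mathbb{R}^N$. This covers every connected covering graph of a simple graph, with the fibers as clusters.

Such networks can be highly symmetric. Let a finite group $\Gamma$ be generated by $\pi_1$ and $\pi_2$, and take the nodes $(l,g)$ with $l=1,\ldots,4$ and $g\in\Gamma$. Join $(1,g)$ to $(2,g)$, $(3,g)$ and $(4,g)$. Join $(2,g)$ to $(3,g\pi_1)$, and $(3,g)$ to $(4,g\pi_2)$. The network is connected and has $N=4|\Gamma|$ nodes. Left multiplication by $\Gamma$ is a symmetry, and its orbits are the four layers. A control network of four oscillators and one pinned node thus controls this pattern for every $\Gamma$, at arbitrarily weak coupling.

The motion of the target is essential here. At a steady pattern, an unstable mode belonging to a complex irreducible representation of dimension $d$ requires at least $d$ scalar inputs \cite{GC,DK}. For the symmetric groups, the largest such $d$ grows as $N^{1/2-o(1)}$. Time dependence is known to relax symmetry bounds of this kind \cite{Rubin,Grigoriev}. Theorems 2 and 3 show that the oscillators' own motion brings the number down to one.

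\section{Discussions and conclusion}

Several remarks are in order. Firstly, breaking all the permutation symmetries is not enough to satisfy Eq.~(\ref{criterion}). Join a hub to every node of the path $1,\ldots,6$, and take the hub and the path as the two clusters. Pinning node 2 breaks the only nontrivial symmetry. Yet the vector equal to $(1,0,-1,-1,0,1)$ on the path and zero at the hub spans a block that vanishes at node 2. If this block is unstable, node 2 cannot control the pattern. Node 1 can, by rule (1).

Secondly, the reduction in the number of pinned nodes has a price. Diffusive pinning needs one gain, whereas Eq.~(\ref{law}) needs a model of the network and a record of the pinned signals. Like the linear analysis of Ref.~\cite{Lin}, our result is local. We give no bounds on the gains or on the basin of attraction, and we expect both to deteriorate for large networks and weak coupling.

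Thirdly, the lower bound concerns control in the sense of Eq.~(\ref{rate}), where the excursion is proportional to the initial deviation. It does not exclude strategies with larger excursions, or strategies that change the target trajectory.

Finally, we have assumed undirected links and a linear coupling function, as in all the examples of Ref.~\cite{Lin}. For Lorenz oscillators, Theorem 1(b) requires that the invariant measure not be carried by the exceptional algebraic set. We have not verified this for any particular attractor. One regular point in the support of the measure is enough, and regularity at a point can be certified by a finite rank test based on Eq.~(\ref{Cj}). For the generic oscillators of Theorem 2, it is enough that the target be proper.

In summary, pinning of all the nodes can be replaced by pinning of a provably smallest set. For generic oscillators, and for Lorenz oscillators under the stated conditions, a set of nodes controls a synchronous pattern exactly when its pinning space contains the unstable blocks. The blocks outside that space determine the optimal convergence rate.

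\end{document}
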